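\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BM}[2]{B^{#1}_{\mathcal{M}^n_2,#2}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of Keller's $L^\infty$ estimate\\ in Besov-Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller extended Wente's $L^\infty$ estimate for $-\Delta u=a_xb_y-a_yb_x$ to all dimensions, for data in Besov-Morrey spaces, and obtained bounds for $\nabla u$ and $\nabla^2u$ as well. We derive the whole theorem from a single estimate for the interaction of two dyadic blocks. The proof is self-contained and uses no paraproducts, duality or multiplier theorems.
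\end{abstract}

\section{Introduction}

We begin with the theorem, its background and the idea of the new proof. Throughout, $z$ is a point of $\R^n$, $n\geq2$, the letters $x,y$ denote two of its coordinates, and $a_x$, $a_y$ are partial derivatives. We study the equation
\begin{equation}\label{eq}
-\Delta u=J(a,b):=a_xb_y-a_yb_x\qquad\text{in }\R^n .
\end{equation}

For $n=2$, Wente's inequality bounds a solution of \eqref{eq} in $L^\infty$ by the product of the $L^2$ norms of $\nabla a$ and $\nabla b$ (\cite{W}, see also \cite{Tar}, \cite{CLMS}). This is the linear estimate behind Rivi\`ere's conservation laws for systems with antisymmetric potential \cite{Riv}. For $n\ge3$, the regularity theory of such systems takes place in the Morrey space $\mathcal M^n_2$ \cite{RivSt}. There the inequality is false, as the pair $x/|z|$, $y/|z|$ in $\R^3$ shows. Keller \cite[Theorem 1.2]{K} recovered it in the smaller Besov-Morrey space $\BM02$, whose definition is recalled in section 2. We prove her theorem in the following form.

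\begin{theorem}\label{main}
Let $n\ge2$ and let $a,b$ be distributions with $\nabla a,\nabla b\in\BM02$. Assume that one of the following holds.
\begin{itemize}
\item[(A)] $a,b\in\BM02$. In this case put $N(f)=\|f\|_{\BM02}+\|\nabla f\|_{\BM02}$.
\item[(B)] $\nabla a,\nabla b$ are supported in the unit ball. In this case put $N(f)=\|\nabla f\|_{\BM02}$.
\end{itemize}
Then \eqref{eq} has a solution $u$ such that
\begin{itemize}
\item[i)] $u$ is continuous and $\|u\|_\infty\le C\,N(a)N(b)$;
\item[ii)] $\|\nabla u\|_{\BM01}\le C\,N(a)N(b)$;
\item[iii)] $\|\nabla^2u\|_{\BM{-1}1}\le C\,N(a)N(b)$, and $\BM{-1}1\subset B^{-2}_{\infty,1}$.
\end{itemize}
Here $C=C(n)$. Every distributional solution is continuous. Every solution which is $o(|z|)$ at infinity differs from $u$ by a constant, so it is bounded and satisfies ii) and iii).
\end{theorem}

\begin{Remark}\label{rem}\leavevmode
\begin{itemize}
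\item In \cite{K}, part i) is stated under (A), and parts ii) and iii) under (B), with $n\ge3$ in ii). Here either hypothesis gives all three conclusions.
\item The statement in \cite{K} speaks of arbitrary solutions. Some condition at infinity has to be understood, since a harmonic function can be added to $u$. Ours admits all bounded solutions and, under (B), the Newtonian potential of $J(a,b)$.
\item As in the a priori bound of \cite[Remark 1.3]{K}, the hypothesis concerns all first derivatives of $a$ and $b$. For $n\geq 3$ the theorem would be false if it concerned only those in the two directions $x,y$, see section \ref{example}.
\end{itemize}
\end{Remark}

The only earlier proof we know is that of \cite{K}. It splits $J(a,b)$ into paraproducts and estimates the part with comparable frequencies by duality. For this purpose it introduces Besov spaces built on Choquet integrals and identifies their dual by means of a theorem of Adams \cite{A}. It also uses embedding and multiplier results from \cite{KY} and \cite{Maz}, and treats the low frequencies of $u$ separately.

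Our proof has two steps. Both use the norm $[\,\cdot\,]_{4/3}$ of the Morrey space $\mathcal M^{2n/3}_{4/3}$.
\begin{itemize}
\item \textbf{A linear estimate.} If $F$ has frequencies below $2^m$, then $-\Delta v=\dv F$ has a solution whose norms in i) and ii) are at most $C2^{m/2}[F]_{4/3}$.
\item \textbf{One bound for all pairs of blocks.} For dyadic blocks $a^j$, $b^k$ we write $J(a^j,b^k)=\dv F$, where only the block of lower frequency is differentiated in $F$. H\"older's inequality and the linear estimate then give a factor $2^{-|j-k|/2}$, which allows us to sum over $j$ and $k$.
\end{itemize}
The point of the exponent $4/3$ is that it lies strictly between $1$ and $2$. With the exponent $2$ the series in the first step would diverge, and with the exponent $1$ the gain in the second step would be lost. In between, neither comparable frequencies nor low frequencies need an argument of their own.

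The ingredients are known. The divergence form of the Jacobian is classical, and \cite{K} uses it for comparable frequencies. Lemma \ref{bernstein} is the Bernstein inequality behind the embeddings of Kozono and Yamazaki \cite{KY}. The idea of proving Wente's inequality by redistributing derivatives between the factors is Tartar's \cite{Tar}, and our sum over $j,k$ is the usual discrete form of bilinear interpolation. Jacobian estimates with intermediate exponents in fractional Sobolev spaces were proved by Sickel and Youssfi \cite{SY} with paraproducts, and by Lenzmann and Schikorra \cite{LS} with harmonic extensions and trace theorems. What we add is the arrangement above, which works directly in Morrey norms.

The more recent estimates of Guo and Xiang \cite{GX} and Bayer \cite{B} for $n\geq3$ assume that the gradients lie in Lorentz spaces such as $L^{n,2}$. Each product in $J(a,b)$ then belongs to $L^{n/2,1}$ and no cancellation is needed, so these results do not cover theorem \ref{main}. For the application of the theorem to conservation laws, which we do not revisit, see \cite{K}.

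Section 2 contains the definitions and three elementary lemmas. All proofs are in section 3.

\section{Definitions and preliminary results}

We write $\hat f(\xi)=\int e^{-iz\cdot\xi}f(z)\,dz$, denote the inverse transform by $\check f$, and call the support of $\hat f$ the \emph{spectrum} of $f$. For a kernel $K\in\mathcal S$ and $l\in\Z$ we put $K_l(z)=2^{ln}K(2^lz)$.

\subsection{Morrey spaces}

\begin{Definition}[Morrey norms]
For $1\le q<\infty$ let
\[
[f]_q=\sup_{z\in\R^n,\;R>0}\Big(R^{2-n}\int_{B_R(z)}|f|^q\Big)^{1/q},
\]
and let $[f]_\infty=\|f\|_\infty$.
\end{Definition}

In the notation of \cite{K}, $[\,\cdot\,]_q$ is the norm of $\mathcal M^{nq/2}_q$. In particular $[\,\cdot\,]_2$ is the norm of $\mathcal M^n_2$. The inequalities of H\"older and Minkowski, applied on each ball, give
\begin{equation}\label{HM}
[fg]_{4/3}\le[f]_4\,[g]_2,\qquad [g*f]_q\le\|g\|_{L^1}[f]_q .
\end{equation}
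These norms also satisfy Bernstein's inequality, with the same exponents as the norms of $L^q(\R^2)$.

\begin{Lemma}\label{bernstein}
Let $K\in\mathcal S$, $1\le q<\infty$ and $q\le r\le\infty$. There is a constant $C$ such that for all $l\in\Z$ and all $f$ with $[f]_q<\infty$
\[
[K_l*f]_r+2^{-l}[\nabla (K_l*f)]_r\le C\,2^{l(\frac2q-\frac2r)}[f]_q .
\]
If the spectrum of $f$ lies in $\{|\xi|<2^l\}$, the same holds with $f$ in place of $K_l*f$.
\end{Lemma}

\subsection{Besov-Morrey spaces}

Fix a smooth radial function $0\le\psi\le1$ which equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge\frac32$. Then $\varphi(\xi)=\psi(\xi)-\psi(2\xi)$ is supported in $\{\frac12\le|\xi|\le\frac32\}$. Put $\varphi_0=\psi$ and $\varphi_j=\varphi(2^{-j}\,\cdot\,)$ for $j\ge1$, and let $\Psi=\check\psi$. The \emph{blocks} of $f\in\mathcal S'$ are the functions $f^j=(\varphi_j\hat f)^\vee$, $j\ge0$. Their sum converges to $f$ in $\mathcal S'$, and \eqref{HM} gives
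\begin{equation}\label{block}
[f^j]_2\le C[f]_2 .
\end{equation}

\begin{Definition}[Besov-Morrey spaces]
For $s\in\R$ and $1\le r<\infty$, the spaces $\BM sr$ and $B^s_{\infty,1}$ are defined by the finiteness of
\[
\|f\|_{\BM sr}=\Big(\sum_{j\ge0}2^{jsr}[f^j]_2^r\Big)^{1/r}
\quad\text{and}\quad
\|f\|_{B^s_{\infty,1}}=\sum_{j\ge0}2^{js}\|f^j\|_\infty ,
\]
respectively, for $f\in\mathcal S'$.
\end{Definition}

By \eqref{HM}, any other dyadic partition of unity gives equivalent norms. The next lemma shows in particular that the right-hand side of \eqref{eq} is locally integrable.

\begin{Lemma}\label{L2}
If $f\in\BM02$, then $\sum_jf^j$ converges to $f$ in $L^2_{loc}$, and $\|f\|_{L^2(B_1(z_0))}\le C\|f\|_{\BM02}$ for every $z_0\in\R^n$.
\end{Lemma}

Hypotheses (A) and (B) enter only through the following fact.

\begin{Lemma}\label{B1}
In the situation of theorem \ref{main} we have $\|a\|_{\BM12}\le CN(a)$ and $\|b\|_{\BM12}\le CN(b)$, after subtracting suitable constants from $a$ and $b$ in case (B).
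\end{Lemma}

Versions of the last two lemmas appear in \cite[section 2]{K}. We prove all three lemmas directly, in sections \ref{pfb}--\ref{pfB1}.

\section{Proofs}

\subsection{Some preliminary remarks}

Let $X$ be the space of continuous functions $v$ with
\[
\|v\|_X:=\|v\|_\infty+\sum_{j\ge0}[\nabla v^j]_2<\infty .
\]
Parts i) and ii) of the theorem together ask for a bound on $\|u\|_X$. If $\sum_i\|v_i\|_X<\infty$, then $v=\sum_iv_i$ converges uniformly. Hence so does $\nabla v^j=\sum_i\nabla v_i^j$ for each $j$, and therefore $v\in X$ with $\|v\|_X\le\sum_i\|v_i\|_X$.

Let $G$ be the Schwartz vector field with $\hat G(\xi)=i\xi\,|\xi|^{-2}\varphi(\xi)$. For a vector field $F$ and $l\in\Z$ we define the function $T_lF=2^{-l}G_l*F$, taking the scalar product inside the convolution. Thus
\begin{equation}\label{T}
\widehat{T_lF}=|\xi|^{-2}\varphi(2^{-l}\xi)\,\widehat{\dv F}.
\end{equation}

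\subsection{Proof of theorem \ref{main} i) and ii)}

We start with the linear estimate.

\begin{Lemma}\label{linear}
Let $m\in\Z$ and let $F$ be a vector field with $[F]_{4/3}<\infty$ and spectrum in $\{|\xi|<2^m\}$. Then $-\Delta v=\dv F$ has a solution $v\in X$ with
\[
\|v\|_X\le C\,2^{m/2}[F]_{4/3}.
\]
\end{Lemma}

\begin{proof}
Lemma \ref{bernstein} with $q=\frac43$, once with $r=\infty$ and once with $r=2$, gives
\[
\|T_lF\|_\infty+[\nabla T_lF]_2\le C\,2^{l/2}[F]_{4/3}\qquad(l\in\Z).
\]
By \eqref{T}, at most three blocks of $T_lF$ are nonzero. So \eqref{block} yields $\|T_lF\|_X\le C2^{l/2}[F]_{4/3}$, and $v=\sum_{l=-\infty}^mT_lF$ satisfies the required bound. By \eqref{T} and telescoping,
\[
-\Delta\sum_{L<l\le m}T_lF=\dv(\Psi_m*F-\Psi_L*F)=\dv(F-\Psi_L*F).
\]
Lemma \ref{bernstein} shows that $\|\Psi_L*F\|_\infty\le C2^{3L/2}[F]_{4/3}\to0$ as $L\to-\infty$. Hence $-\Delta v=\dv F$.
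\end{proof}

Subtracting constants from $a$ and $b$ does not change \eqref{eq}. By lemma \ref{B1} we may therefore assume that the sequences
\[
\alpha_j=2^j[a^j]_2,\qquad\beta_k=2^k[b^k]_2
\]
satisfy $\|\alpha\|_{\ell^2}\le CN(a)$ and $\|\beta\|_{\ell^2}\le CN(b)$.

\medskip
\noindent\textbf{\textit{Claim.}} \textit{For all $j,k\ge0$ there is $u_{jk}\in X$ with}
\begin{equation}\label{key}
-\Delta u_{jk}=J(a^j,b^k),\qquad\|u_{jk}\|_X\le C\,2^{-|j-k|/2}\alpha_j\beta_k .
\end{equation}

Since $J$ is antisymmetric, it suffices to consider $j\le k$. We write
\[
J(a^j,b^k)=\partial_y(a^j_x\,b^k)-\partial_x(a^j_y\,b^k)=\dv F,
\]
where $F$ has $x$-component $-a^j_yb^k$, $y$-component $a^j_xb^k$, and all other components zero. The spectrum of $F$ lies in $\{|\xi|\le3\cdot2^k\}$. By \eqref{HM} and lemma \ref{bernstein} with $q=2$, $r=4$,
\[
[F]_{4/3}\le[\nabla a^j]_4\,[b^k]_2\le C\,2^{3j/2}[a^j]_2\,[b^k]_2=C\,2^{j/2-k}\alpha_j\beta_k .
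\]
Lemma \ref{linear} with $m=k+2$ now gives \eqref{key}.

\medskip
We sum \eqref{key}, using the Cauchy-Schwarz inequality on each diagonal $j-k=d$:
\[
\sum_{j,k\ge0}\|u_{jk}\|_X\le C\sum_{d\in\Z}2^{-|d|/2}\,\|\alpha\|_{\ell^2}\|\beta\|_{\ell^2}\le C\,N(a)N(b).
\]
Hence $u=\sum_{j,k}u_{jk}$ satisfies i) and ii). It solves \eqref{eq}, because lemma \ref{L2}, applied to $\nabla a$ and $\nabla b$, gives
\[
-\Delta\sum_{j,k\le m}u_{jk}=J\Big(\sum_{j\le m}a^j,\sum_{k\le m}b^k\Big)\longrightarrow J(a,b)\quad\text{in }L^1_{loc}\text{ as }m\to\infty.
\]

Any other distributional solution differs from $u$ by a harmonic function. This function is smooth by Weyl's lemma, and constant by Liouville's theorem if it is $o(|z|)$. \qed

\subsection{Proof of theorem \ref{main} iii)}

Lemma \ref{bernstein} gives $2^{-j}[\nabla^2u^j]_2\le C[\nabla u^j]_2$. We sum over $j$ and use ii) to obtain the estimate. The same lemma gives $2^{-2j}\|f^j\|_\infty\le C2^{-j}[f^j]_2$ for $f\in\BM{-1}1$, and summing proves the embedding. \qed

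\subsection{Proof of lemma \ref{bernstein}}\label{pfb}

The integral of $|f|^q$ over any cube of side $2^{-l}$ is at most $C2^{-l(n-2)}[f]_q^q$. Tiling $\R^n$ by such cubes, we find at every point
\[
|K_l|*|f|^q\le C\,2^{2l}[f]_q^q\sum_{\nu\in\Z^n}\ \sup_{\nu+[0,1]^n}|K|\le C\,2^{2l}[f]_q^q .
\]
Let $g=K_l*f$. H\"older's inequality gives $|g|^q\le\|K\|_{L^1}^{q-1}\,|K_l|*|f|^q$, so that $\|g\|_\infty\le C2^{2l/q}[f]_q$. Moreover $[g]_q\le C[f]_q$ by \eqref{HM}. Therefore
\[
[g]_r\le\|g\|_\infty^{1-q/r}\,[g]_q^{q/r}\le C\,2^{l(\frac2q-\frac2r)}[f]_q .
\]
The same bound applies to $2^{-l}\nabla g=(\nabla K)_l*f$. Finally, $f=\Psi_l*f$ if the spectrum of $f$ lies in $\{|\xi|<2^l\}$. \qed

\subsection{Proof of lemma \ref{L2}}

Since $\frac32<\frac\pi2$, we have $\Psi(z)=(2\pi)^{-n}\int\psi(\xi)\cos(z\cdot\xi)\,d\xi\ge c>0$ for $|z|\le1$. Put $w=\Psi(z_0-\cdot\,)$. Lemma \ref{bernstein} with $K=\Psi^2$, $l=0$, $q=1$ and $r=\infty$ gives
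\[
\|wf^j\|_{L^2}^2=(\Psi^2*|f^j|^2)(z_0)\le C[f^j]_2^2 .
\]
The spectrum of $wf^j$ lies within distance $\frac32$ of the support of $\varphi_j$, so these spectra have bounded overlap. By Plancherel's theorem, for every finite set $I$ of indices,
\[
c^2\Big\|\sum_{j\in I}f^j\Big\|_{L^2(B_1(z_0))}^2\le\Big\|\sum_{j\in I}wf^j\Big\|_{L^2}^2\le C\sum_{j\in I}[f^j]_2^2 .
\]
Thus $\sum_jf^j$ converges in $L^2_{loc}$, with the stated bound. The limit is $f$, because the series converges to $f$ in $\mathcal S'$. \qed

\subsection{Proof of lemma \ref{B1}}\label{pfB1}

For $j\ge1$, formula \eqref{T} gives
\begin{equation}\label{reverse}
a^j=-T_j\nabla a=-T_j(\nabla a^{j-1}+\nabla a^j+\nabla a^{j+1}).
\end{equation}
Hence $2^j[a^j]_2\le C\sum_{|i-j|\le1}[\nabla a^i]_2$ by \eqref{HM}, and it remains to show that $[a^0]_2\le CN(a)$.

In case (A) this holds by the definition of $N$. In case (B), $a$ is constant outside the closed unit ball, since $n\geq 2$, and we subtract this constant. Poincar\'e's inequality and lemma \ref{L2} then give $\|a\|_{L^1}\le C\|\nabla a\|_{L^2}\le CN(a)$. As $\Psi\in L^2\cap L^\infty$, the norm $[\Psi]_2$ is finite, and \eqref{HM} yields
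\[
[a^0]_2=[a*\Psi]_2\le\|a\|_{L^1}[\Psi]_2\le CN(a).
\]
The argument for $b$ is the same. \qed

\medskip
The proof of theorem \ref{main} is now complete.

\subsection{Proof of the last claim in remark \ref{rem}}\label{example}

This example serves only to explain the hypothesis. It is an oscillating version of the Morrey counterexample recalled in the introduction. Let $n\ge3$, $(x,y,t)=(z_1,z_2,z_3)$ and $\rho=(x^2+y^2+t^2)^{1/2}$. We first note that
\begin{equation}\label{osc}
\limsup_{k\to\infty}\|g\cos(2^kt)\|_{\BM02}\le C[g]_2\qquad\text{for }g\in\mathcal S.
\end{equation}
Indeed, write $g=\Psi_{k-2}*g+\sum_{j\ge k-1}g^j$ and multiply by $\cos(2^kt)$. The first term then has at most three nonzero blocks and contributes at most $C[g]_2$. The term with $g^j$ has at most $j+3$ nonzero blocks, and $[g^j]_2\le C2^{-j}[\nabla g]_2$ as in \eqref{reverse}. So the contribution of the sum tends to $0$.

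Take $\chi\in C^\infty_0(B_1(0))$ with $\chi=1$ on $B_{1/2}(0)$, and put $P=\chi x/\rho$, $Q=\chi y/\rho$. The six functions $P,Q,P_x,P_y,Q_x,Q_y$ are smooth for $t>0$ and bounded by $C/\rho$, and $[1/\rho]_2<\infty$. For $m\geq1$ choose $\eta_m\in C_0^\infty((0,\frac14))$ with disjoint supports, $0\le\eta_m\le1$ and $\int\eta_m^2\,dt/t\ge4^{m+1}$. Let $h_m(t)=\eta_m(t)\cos(2^{k_m}t)$. If $k_m$ is large enough, then $\int h_m^2\,dt/t\ge4^m$, and by \eqref{osc} the products of $h_m$ with the six functions are bounded in $\BM02$ independently of $m$. Set
\[
h=\sum_{m\ge1}2^{-m}h_m,\qquad a=h(t)P,\qquad b=h(t)Q .
\]
Then $a,b,a_x,a_y,b_x,b_y$ belong to $\BM02$ and are supported in the unit ball. On $B_{1/2}(0)$ we have $J(a,b)=h(t)^2t^2/\rho^4\ge0$. Integration over the cone $\{|z|<2t<\frac12\}$ gives
\[
\int_{B_{1/2}(0)}\frac{J(a,b)}{|z|^{n-2}}\,dz\ge c\int_0^{1/4}h(t)^2\,\frac{dt}t=\infty .
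\]
By Fatou's lemma, the Newtonian potential of $J(a,b)\mathbf 1_{B_{1/2}(0)}$ tends to $+\infty$ at the origin. Every solution of \eqref{eq} differs from it in $B_{1/2}(0)$ by a harmonic function, so no solution is bounded near the origin. \qed

\end{document}
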